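\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsthm,amssymb,amscd,amsfonts,amsmath,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{coro}{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:core}}
\newtheorem*{introB}{Theorem \ref{thm:prod}}
\newtheorem*{introC}{Corollary \ref{coro:prod}}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}

\begin{document}
\title[On curve semistable Higgs bundles]{On curve semistable Higgs bundles on special varieties and on products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a smooth complex projective variety. A conjecture of Bruzzo and Gra\~na Otero, now known to be false in general, predicts that a Higgs bundle on $X$ which is semistable on every curve has vanishing discriminant. Using the existence of good minimal models, we prove it in all ranks and dimensions when Campana's core of $X$ is a point or a curve. This covers all varieties of Kodaira dimension $0$ or $1$. We also show that it fails on every product of two curves of genus at least $2$. As a consequence the Higgs fundamental group scheme does not commute with products, which answers a question of Biswas, Bruzzo and Gurjar.
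\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Motivation and statement of results}
Consider a Higgs bundle $(E,\theta)$ of rank $r$ on a smooth complex projective variety $X$. It is called \textit{curve semistable} if its pull-back under every morphism from a smooth projective curve to $X$ is semistable. Its discriminant is
\[
\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2=c_2(\mathcal{E}nd\,E)\in H^4(X,\mathbb{Q}).
\]
A semistable Higgs bundle with $\Delta(E)=0$ is curve semistable \cite{BG}. Bruzzo and Gra\~na Otero conjectured the converse (see \cite[Conjecture 1.2]{BBG}). Following \cite{BL}, we call $X$ a \textit{Higgs variety} if every curve semistable Higgs bundle on $X$ has vanishing discriminant. Huang \cite{Hu} has recently shown that the symmetric square of a very general plane quintic is not a Higgs variety. His example leaves two problems open.

The first is to find the geometric condition behind the cases where the conjecture is true. We show that a counterexample can exist only if $X$ has a part of general type of dimension at least $2$. By a theorem of Bogomolov, an invertible subsheaf $L\subset\Omega^p_X$ has Iitaka dimension at most $p$. Put
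\[
\ess(X)=\max\{p\geq 0 \mid \kappa(X,L)=p \text{ for some invertible } L\subset \Omega^p_X\}.
\]
This is the dimension of the \textit{core} of $X$, and $X$ is called \textit{special} if $\ess(X)=0$. Campana \cite{Ca} proved that rationally connected varieties and varieties of Kodaira dimension $0$ are special. He also proved that $\ess(X)\leq\dim T$ if $X\dashrightarrow T$ is a fibration whose very general fibers are special. In particular $\ess(X)\leq\kappa(X)$ when $\kappa(X)\geq 0$.

\begin{introA}
If $\ess(X)\leq 1$, then $X$ is a Higgs variety. If $X$ is special, then the vector bundle underlying a curve semistable Higgs bundle on $X$ is itself curve semistable.
\end{introA}

So the conjecture holds for all varieties of Kodaira dimension $0$ or $1$, and for all varieties fibered over a curve with special general fiber. The proof uses, in Lemma~\ref{lem:curves} only, the existence of good minimal models for klt pairs of dimension at most $\dim X$. Up to dimension $3$ this is classical \cite{KMM}. In higher dimension it is a recent theorem of \cite{OAI}, proved again in \cite{HJL}. Both of these are preprints, and a reader who prefers not to rely on them should regard that statement as a hypothesis when $\dim X\geq4$.

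Our second result does not use minimal models.

\begin{introB}
Let $C_1$ and $C_2$ be smooth projective curves of genus at least $2$. There is a curve semistable Higgs bundle $(E,\theta)$ on $C_1\times C_2$ with $\Delta(E)>0$.
\end{introB}

Pulling back to products of curves, we get for all $2\leq k\leq n$ a variety of dimension $n$ with $\ess=\kappa=k$ which is not a Higgs variety. Thus the bound in Theorem~\ref{thm:core} is optimal.

The second problem concerns the curve semistable Higgs bundles with numerically trivial determinant, which we call \textit{H-nflat}. They form a neutral Tannakian category, whose group $\pi_1^H(X)$ is the \textit{Higgs fundamental group scheme} of Biswas, Bruzzo and Gurjar (we omit base points). In \cite[Section 4]{BBG} they ask whether the natural homomorphism
\[
\pi_1^H(X\times Y)\longrightarrow \pi_1^H(X)\times\pi_1^H(Y) \label{eq:prod} \tag{$*$}
\]
is an isomorphism. The answer is no.

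\begin{introC}
The homomorphism \eqref{eq:prod} is not an isomorphism if both $X$ and $Y$ map onto curves of genus at least $2$. It is an isomorphism if $X$ or $Y$ is special. In particular, for two curves it is an isomorphism exactly when one of them has genus at most $1$.
\end{introC}

\subsection*{Strategy}
To an H-nflat bundle $V$ we attach a nef line bundle $N$ on a birational model of $X$, built from the successive images of $\theta$ minus its eigenvalues. The bundle $V\otimes N$ is nef, so $c_2(V)$ vanishes once $N^2$ does. We then prove that the orbifold base $Z$ of the nef reduction of $N$ is of general type. If it were not, $Z$ would be covered by curves $C$ on which the orbifold tangent bundle is nef. Above such a curve, $V$ is filtered by projectively flat pieces whose determinants are multiples of the fiber. The part of $\theta$ which lowers the slope of these pieces takes values in forms coming from $Z$, and hence is zero. This makes $N$ numerically trivial above $C$, contrary to the definition of $Z$.

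For Theorem~\ref{thm:prod} we take a product of two spectral curves and twist by a line bundle which is odd under an involution of each factor. The twist creates a discriminant. On any curve, the degree which a Higgs subbundle gains from the twist is at most the degree which it loses along the ramification.

\subsection*{Related work and further comments}
Varieties with nef tangent bundle and rationally connected varieties were shown to be Higgs varieties in \cite{BL}, K3 surfaces in \cite{BLL}, and simply connected Calabi--Yau varieties in \cite{BC}. There are partial results for elliptic surfaces in \cite{BP}, and Jacobian elliptic surfaces are treated in \cite{Cap}. All these varieties have $\ess\leq1$. The conjecture holds in rank two \cite{BGH}, and nilpotent fields in rank three are studied in \cite{BG26}. The Higgs field in Huang's example has square zero, while ours is generically regular semisimple.

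For local systems, factorization through orbifolds of general type goes back to Zuo \cite{Zu} and to Campana, Claudon and Eyssidieux \cite{CCE}. Those results start from a representation of the fundamental group, which is not available here.

Several of our tools come from earlier work. Vertical bundles on elliptic surfaces are due to Bauer \cite{Ba}. Lemma~\ref{lem:filt} adapts the Chern class argument and the change of polarization in Varma's treatment of Higgs bundles on non-isotrivial elliptic surfaces \cite[Proposition 1 and Corollary 1]{Va}; see also \cite{IM} for similar filtrations of nef bundles. Varma makes Higgs fields descend by showing that $1$-forms come from the base \cite[Lemma 2]{Va}, and Lemma~\ref{lem:key} serves that purpose here. The use of kernels of iterated Higgs fields is due to Viehweg and Zuo \cite{VZ}, and its combination with orbifold semipositivity to Campana and P\u{a}un \cite{CP}. The construction of Higgs bundles from spectral curves is that of \cite{BNR}.

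We do not decide which varieties with $\ess(X)\geq2$ are Higgs varieties.

\section{Preliminaries}
We work over $\mathbb{C}$ and write $\equiv$ for numerical equivalence. A \textit{fibration} is a surjective morphism with connected fibers.

\subsection{Higgs bundles and nef bundles}
A Higgs field on a vector bundle $V$ is a map $\theta:V\to V\otimes\Omega^1_X$ with $\theta\wedge\theta=0$. Its pull-back under $\gamma:\Gamma\to X$ is formed using $d\gamma:\gamma^*\Omega^1_X\to\Omega^1_\Gamma$. Restricting subsheaves to general complete intersection curves shows that a curve semistable Higgs bundle is slope semistable for every polarization. Let $n=\dim X$. We use the following facts.

\begin{enumerate}
\item[(F1)] On curves, tensor products and finite pull-backs of semistable Higgs bundles are semistable (see \cite{Si,BG}). Hence $\mathcal{E}nd\,E$ is H-nflat if $E$ is curve semistable.
\item[(F2)] For $H$ ample, the $H$-semistable Higgs bundles with $c_1\cdot H^{n-1}=\ch_2\cdot H^{n-2}=0$ form a category equivalent to that of local systems, compatibly with pull-backs. Their rational Chern classes vanish \cite[Theorem 2 and Corollary 3.10]{Si}.
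\item[(F3)] If $U$ is a nef vector bundle and $H$ is a nef divisor, then
$0\leq c_2(U)\cdot H^{n-2}\leq c_1(U)^2\cdot H^{n-2}$ \cite[Section 2]{DPS}.
\end{enumerate}

\subsection{Vertical bundles}
Let $\pi:W\to C$ be a fibration from a smooth projective variety of dimension $e\geq1$ to a smooth curve. Let $F$ be the class of a fiber, and let $\eta$ be a K\"ahler form of volume $1$ on $C$. If $e\geq2$ and $H$ is ample, the Hodge index theorem gives, for every divisor class $\xi$,
\begin{equation}\label{eq:hodge}
\xi\cdot F\cdot H^{e-2}=0\ \Longrightarrow\ \xi^2\cdot H^{e-2}\leq0,\quad\text{with equality only if }\xi\in\mathbb{Q}F.
\end{equation}
In particular, a nef class which is numerically trivial on the general fiber lies in $\mathbb{Q}F$.

\begin{defi}
A vector bundle $U$ on $W$ is vertical if $c_1(U)\in\mathbb{Q}F$ and $U\otimes L$ is nef for some line bundle $L$ with $c_1(L)\in\mathbb{Q}F$. A vector bundle $A$ is elementary of slope $a$ if it has a Hermitian metric whose curvature satisfies $\frac{i}{2\pi}\Theta=a\,\pi^*\eta\otimes \mathrm{Id}_A$.
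\end{defi}

If $A$ and $A'$ are elementary of slopes $a$ and $a'$, then $A\otimes A'^*$ is elementary of slope $a-a'$.

\begin{lem}\label{lem:filt}
A vertical bundle $U$ has a filtration $0=U_0\subset\dots\subset U_l=U$ by saturated subsheaves such that the sheaves $(U_j/U_{j-1})^{**}$ are elementary bundles of slopes $a_1\geq\dots\geq a_l$.
\end{lem}

\begin{proof}
For $e=1$ this follows from the theorem of Narasimhan and Seshadri. Let $e\geq2$, fix an ample $H_0$, and put $H=H_0+mF$. For a subsheaf $S\subset U$ we have
\[
c_1(S)\cdot H^{e-1}=c_1(S)\cdot H_0^{e-1}+(e-1)m\;c_1(S)\cdot F\cdot H_0^{e-2}.
\]
The first term is bounded above independently of $S$. The integer $c_1(S)\cdot F\cdot H_0^{e-2}$ is at most $0$, since $U$ is nef of degree $0$ on curves in the fibers. Also $\mu_H(U)$ does not depend on $m$. So we can fix $m$ so large that $\mu_H(S)\geq\mu_H(U)$ implies $c_1(S)\cdot F\cdot H^{e-2}=0$.

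Refine the Harder--Narasimhan filtration of $U$ to a filtration $(U_j)$ with $H$-stable torsion free quotients, and put $A_j=(U_j/U_{j-1})^{**}$. Since $\mu_H(U_j)\geq\mu_H(U)$ for all $j\geq1$, we have $c_1(A_j)\cdot F\cdot H^{e-2}=0$. The Bogomolov inequality and \eqref{eq:hodge} give
\[
2\ch_2(U_j/U_{j-1})\cdot H^{e-2}\leq 2\ch_2(A_j)\cdot H^{e-2}\leq\frac{c_1(A_j)^2\cdot H^{e-2}}{\rk A_j}\leq0 .
\]
The left hand sides add up to $2\ch_2(U)\cdot H^{e-2}$. This is zero by (F3) applied to $U\otimes L$, because $F^2=0$. Hence equality holds throughout. So $c_1(A_j)\in\mathbb{Q}F$, and $A_j$ is a stable reflexive sheaf with equality in the Bogomolov inequality. By \cite[Corollary 3]{BS}, such a sheaf is locally free and has a projectively flat Hermitian metric. By the $\partial\bar\partial$-lemma, a conformal change of this metric has curvature of the required form. Finally $\mu_H(A_j)=a_j\,F\cdot H^{e-1}$, so the $a_j$ are non-increasing.
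\end{proof}

\begin{lem}\label{lem:bochner}
Let $A$ be elementary of positive slope. The forms in the image of any homomorphism $A\to\Omega^1_W$ restrict to zero on the smooth fibers of $\pi$.
\end{lem}

\begin{proof}
View the homomorphism as a holomorphic $1$-form $s$ with values in $A^*$, and fix a K\"ahler metric on $W$. Since $\bar\partial s=0$ and $\bar\partial^*s=0$, the Bochner--Kodaira--Nakano identity \cite[Chapter VII]{De} gives
\[
\int_W\langle[i\Theta(A^*),\Lambda]s,s\rangle\leq0 .
\]
The integrand vanishes where $d\pi=0$. At any other point choose an orthonormal coframe $\zeta_1,\dots,\zeta_e$ with $\zeta_1$ proportional to $d\pi$, and write $s=\sum s_j\zeta_j$. Then $i\Theta(A^*)=-\lambda\, i\zeta_1\wedge\bar\zeta_1\otimes\mathrm{Id}$ with $\lambda>0$, and the integrand equals $\lambda\sum_{j\geq2}|s_j|^2$. Hence $s_j=0$ for $j\geq2$.
\end{proof}

\subsection{Curves on orbifold pairs}
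Let $Z$ be a smooth projective variety, and let $D$ be a $\mathbb{Q}$-divisor on $Z$ with simple normal crossing support and coefficients in $[0,1)$. Let $c:C\to Z$ be a non-constant morphism from a smooth projective curve. We call $c$ \textit{admissible} if its image is not contained in $\Supp D$ and avoids the singular points of $\Supp D$, and if $c^*D$ is an integral divisor.

For such $c$ we define a vector bundle $\Omega_c(D)\supset c^*\Omega^1_Z$ of rank $\dim Z$ on $C$. It equals $c^*\Omega^1_Z$ away from $c^*D$. Near a point $p$ of $c^*D$ it is generated by $c^*\Omega^1_Z$ and $\tau^{-k}dz$. Here $\tau$ is a coordinate at $p$, $k$ is the coefficient of $p$ in $c^*D$, $z$ is a local equation of $\Supp D$, and $dz$ is regarded as a section of $c^*\Omega^1_Z$. This construction commutes with finite covers of $C$.

We need two more results.
\begin{enumerate}
\item[(F4)] There is a birational map $\phi:Z\dashrightarrow Z_0$ to a normal projective variety such that $\phi^{-1}$ contracts no divisor, the pair $(Z_0,D_0=\phi_*D)$ is klt, and the following holds. If $K_Z+D$ is not pseudo-effective, then $-(K_{Z_0}+D_0)$ is relatively ample for a fibration $Z_0\to T$ with $\dim T<\dim Z$ \cite[Corollary 1.3.3]{BCHM}. If $K_Z+D$ is pseudo-effective, then $K_{Z_0}+D_0$ is semiample and has the same Iitaka dimension as $K_Z+D$ (\cite{KMM} for $\dim Z\leq3$; \cite[Theorem 11.1]{OAI} and \cite[Theorem 1.1]{HJL} in general).
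\item[(F5)] Let $\widehat Z$ be smooth projective, and let $\widehat B$ be a simple normal crossing $\mathbb{Q}$-divisor with coefficients $b_j\in[0,1]$. On a suitable finite cover $\nu:\widehat Z'\to\widehat Z$ there is the orbifold cotangent bundle $\mathcal{E}$. It is generated in adapted coordinates by the $\nu^*(dz_j/z_j^{b_j})$, and $c_1(\mathcal{E})=\nu^*(K_{\widehat Z}+\widehat B)$. If $K_{\widehat Z}+\widehat B$ is pseudo-effective, every torsion free quotient of $\mathcal{E}$ has non-negative degree on $\nu^*\alpha$, for every movable curve class $\alpha$ on $\widehat Z$ \cite[Theorem 1.3]{CP}.
\end{enumerate}

\begin{lem}\label{lem:curves}
Assume that $\dim Z>0$ and that $K_Z+D$ is not big. Let $\Sigma\subset Z$ be closed of codimension at least $2$, and let $\Xi$ be a countable union of proper closed subsets of $Z$. There is an admissible $c:C\to Z\setminus\Sigma$, with image not contained in $\Xi$, such that $\Omega_c(D)^*$ is nef.
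\end{lem}

\begin{proof}
By (F4) there are a fibration $\psi:Z_0\to T$ with $\dim T<\dim Z$ and a klt pair $(Z_0,B)$, with $B\geq D_0$, such that $K_{Z_0}+B\sim_{\mathbb{Q}}\psi^*A_T$ for an ample $\mathbb{Q}$-divisor $A_T$ (zero if $T$ is a point). In the pseudo-effective case take $B=D_0$. In the other case choose $A_T$ so that $\psi^*A_T-(K_{Z_0}+D_0)$ is ample, and add to $D_0$ a general effective $\mathbb{Q}$-divisor in this class.

Choose an open set $O\subset Z_0$, with complement of codimension at least $2$, on which $\Supp B$ is smooth and $\phi^{-1}$ is an open immersion into $Z\setminus\Sigma$. Let $\widehat Z\to Z_0$ be a log resolution which is an isomorphism over $O$. Let $\widehat B$ be the strict transform of $B$ plus the reduced exceptional divisor. Then $K_{\widehat Z}+\widehat B$ is pseudo-effective, and we take $\nu$ and $\mathcal{E}$ as in (F5). Fix an ample divisor on $Z_0$. A general complete intersection curve in a general fiber of $\psi$ lies in $O$. It therefore defines a movable class $\alpha$ on $\widehat Z$ with $(K_{\widehat Z}+\widehat B)\cdot\alpha=0$.

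Let $Z_0'$ be the normalization of $Z_0$ in the function field of $\widehat Z'$, with the polarization pulled back from $Z_0$. It contains $O'=\nu^{-1}(O)$. A general fiber $\Phi$ of the Stein factorization of $Z_0'\to T$ is normal, and $\Phi\setminus O'$ has codimension at least $2$ in $\Phi$. The class in $\widehat Z'$ of a general complete intersection curve of $\Phi$ is a positive multiple of $\nu^*\alpha$. So $\mathcal{E}|_{\Phi\cap O'}$ has degree $0$. It is semistable, since otherwise the relative Harder--Narasimhan filtration would give a torsion free quotient of $\mathcal{E}$ of negative degree on $\nu^*\alpha$.

By the restriction theorem \cite{Fl}, $\mathcal{E}$ is semistable of degree $0$ on a general complete intersection curve $C\subset\Phi\cap O'$ of large degree (take $C=\Phi$ if $\dim\Phi=1$). For very general choices, the image of $c:C\to Z$ is not contained in $\Xi\cup\Supp D$. After a finite cover of $C$, the map $c$ is admissible. Since $B\geq D_0$, we have $\Omega_c(D)\subset\mathcal{E}|_C$. So $\Omega_c(D)$ has no subsheaf of positive degree, and its dual is nef.
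\end{proof}

\section{Main Theorems}
\begin{theo}\label{thm:core}
If $\ess(X)\leq 1$, then $X$ is a Higgs variety. If $X$ is special, then the vector bundle underlying a curve semistable Higgs bundle on $X$ is itself curve semistable.
\end{theo}

In the next two subsections $(V,\theta)$ is an H-nflat bundle of rank $r$ on an arbitrary smooth projective variety $X$ of dimension $n$.

\subsection{The fibration attached to an H-nflat bundle}
\begin{prop}\label{prop:flag}
There are a smooth projective variety $\widetilde X$ with an action of a finite group $G$, an invariant morphism $g:\widetilde X\to X$ with $\widetilde X/G\to X$ birational, and surjections of vector bundles
\[
g^*V=Q_0\to Q_1\to\dots\to Q_r=0
\]
with the following properties.
\begin{enumerate}
\item[(a)] For $i\geq1$ there is an injection of sheaves $Q_i\to Q_{i-1}\otimes g^*\Omega^1_X$.
\item[(b)] The line bundles $P_i=\det Q_i$ are nef.
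\item[(c)] The bundle $g^*V\otimes P$ is nef, where $P=\bigotimes_iP_i$.
\end{enumerate}
\end{prop}

\begin{proof}
The components of $\theta$ in a local frame of $\Omega^1_X$ commute. So they can be put simultaneously in triangular form over a finite Galois extension of $\mathbb{C}(X)$. Let $G$ be its Galois group and $g:\widetilde X\to X$ an equivariant smooth projective model. The diagonal entries $\omega_1,\dots,\omega_r$ are rational sections of $g^*\Omega^1_X$. They are regular, because their coordinates are eigenvalues of regular matrices.

Regard $\theta$ as a map $Q_0\to Q_0\otimes g^*\Omega^1_X$. Inductively, let $K_i$ be the kernel and $Q_i$ the image of
\[
\theta-\omega_i:Q_{i-1}\to Q_{i-1}\otimes g^*\Omega^1_X .
\]
On $K_i$ the field $\theta$ is the scalar $\omega_i$, so $\theta$ descends to $Q_i=Q_{i-1}/K_i$. By induction, the $i$-th step of the triangularizing flag maps to zero in $Q_i$. Hence $Q_r=0$. The $Q_i$ are torsion free quotients of $g^*V$, and so are determined by rational sections of Grassmann bundles. We resolve these sections and their conjugates equivariantly, which makes all the $Q_i$ locally free. Property (a) holds by construction.

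Let $\Gamma\to\widetilde X$ be a morphism from a smooth projective curve. Then $Q_i|_\Gamma$ is a Higgs quotient of $V|_\Gamma$, which is semistable of degree $0$. This gives (b). Next let $K_i|_\Gamma\to L$ be a quotient line bundle. Its kernel is invariant, as $\theta$ is scalar on $K_i$. Dividing $Q_{i-1}|_\Gamma$ by this kernel gives a Higgs quotient of $V|_\Gamma$ of degree $\deg L+P_i\cdot\Gamma$, and this number must be non-negative. Hence $K_i\otimes P_i$ is nef. Now (c) follows from (b), since $g^*V$ is an iterated extension of the $K_i$.
\end{proof}

Let $N$ be the norm of $P$ under $\widetilde X\to\widetilde X/G$. Its pull-back to $\widetilde X$ is $\bigotimes_{\sigma\in G}\sigma^*P$. We keep the letters $N$ and $V$ for pull-backs to higher birational models. By (b) and (c),
\begin{equation}\label{eq:nef}
N\ \text{ and }\ V\otimes N\ \text{ are nef.}
\end{equation}

Let $X_1$ be a resolution of $\widetilde X/G$. By \cite[Theorem 2.1]{nef}, $N$ has a \textit{nef reduction} $f$. This is a rational map on $X_1$ which restricts, on a dense open set $X^\circ$, to a smooth projective fibration $X^\circ\to Z^\circ$ with the following two properties. The bundle $N$ is numerically trivial on its fibers. It has positive degree on every irreducible curve which passes through a very general point and is not contracted by $f$.

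By flattening and resolution, and after shrinking $Z^\circ$, we can extend this to an equidimensional fibration $f:X'\to Z$. Here $Z$ is smooth projective, $Z\setminus Z^\circ$ is a simple normal crossing divisor, and $X'$ is normal projective with a birational morphism to $X_1$. Let $u:X'\to X$ be the induced morphism and put $d=\dim Z$.

For a prime divisor $D_j\subset Z\setminus Z^\circ$, let $m_j$ be the smallest multiplicity of a component of $f^*D_j$. Campana's orbifold divisor is
\[
D=\sum_j\Bigl(1-\frac1{m_j}\Bigr)D_j .
\]
Every component of $f^*D_j$ dominates $D_j$, and we apply generic smoothness to one of multiplicity $m_j$. This gives a closed set $\Sigma\subset Z$ of codimension at least $2$ with the following property. Above each $z\notin\Sigma$ there is a smooth point $x\in X'$, and there are analytic coordinates centered at $x$ and $z$, in which
\begin{equation}\label{eq:local}
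f(x_1,\dots,x_n)=(x_1^m,x_2,\dots,x_d),\qquad D=\Bigl(1-\frac1m\Bigr)\{z_1=0\}
\end{equation}
for some $m\geq1$.

\subsection{Proof of Theorem~\ref{thm:core}}
The main step is the following.

\begin{prop}\label{prop:big}
If $d>0$, then $K_Z+D$ is big.
\end{prop}

Suppose that it is not. Call a point of $X^\circ$ \textit{good} if it is very general in the sense of the nef reduction, $u$ is an isomorphism near it, and the maps of Proposition~\ref{prop:flag}(a) are injective on the fibers at all points of $\widetilde X$ above it. A very general fiber of $f$ contains good points. So Lemma~\ref{lem:curves} gives an admissible $c:C\to Z\setminus\Sigma$ such that $\Omega_c(D)^*$ is nef and some good point $x_0$ lies above $c(C)$.

Let $X_C$ be the irreducible component of $X'\times_ZC$ which dominates $C$. Let $W$ be a resolution of a component of $X_C\times_{\widetilde X/G}\widetilde X$ which dominates $X_C$. We replace $C$ by the Stein factorization of $W\to C$, which preserves all the properties of $c$. We now have a commutative diagram
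\[
\begin{CD}
W @>w'>> X' @>u>> X\\
@VV\pi V @VVfV @.\\
C @>c>> Z @.
\end{CD}
\]
in which $\pi$ is a fibration and $W\to X_C$ is surjective and generically finite. Put $w=u\circ w'$. By construction $w=g\circ h$ for a morphism $h:W\to\widetilde X$.

\begin{lem}\label{lem:key}
If $A$ is an elementary bundle of positive slope on $W$, then $\Hom(A,w^*\Omega^1_X)=0$.
\end{lem}

\begin{proof}
Let $s$ be a non-zero homomorphism. Over the smooth locus of $X'$, composing with $du$ gives $s':A\to w'^*\Omega^1_{X'}$. This is non-zero, because $u$ is an isomorphism near $x_0\in w'(W)$. Apply Lemma~\ref{lem:bochner} to $dw\circ s$. At a general point of $W$, the tangent space of the fiber of $\pi$ maps onto that of the fiber of $f$. So the values of $s'$ annihilate the latter. Therefore, above $C^\circ=c^{-1}(Z^\circ)$, the map $s'$ takes values in the subbundle $\pi^*c^*\Omega^1_Z=\pi^*\Omega_c(D)$.

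We claim that $s'$ extends to a homomorphism $A\to\pi^*\Omega_c(D)$ on all of $W$. Fix a Hermitian metric on $\Omega_c(D)$. On a smooth fiber of $\pi$ above $C^\circ$, the map $s'$ is a holomorphic section of the Hermitian flat bundle $A^*\otimes\pi^*\Omega_c(D)$. Its norm is then plurisubharmonic on that fiber, hence constant. So outside finitely many fibers we have $|s'|=\rho\circ\pi$ for a function $\rho$.

Let $p\in C$ be any point, and choose $x$ above $c(p)$ as in \eqref{eq:local}. Since $f$ is open at $x$, the point $(x,p)$ lies on $X_C$. It is therefore the image of some $y\in W$. Near $y$ we can write $s'=\sum_{j\leq d}s_j\,dx_j$ with $s_j$ holomorphic, since the other coefficients vanish generically. Let $\tau$ be a coordinate at $p$ and $k$ the coefficient of $p$ in $c^*D$. A frame of $\pi^*\Omega_c(D)$ near $y$ is
\[
\tau^{-k}dz_1=m\,x_1^{m-1}\tau^{-k}\,dx_1,\quad dx_2,\ \dots,\ dx_d .
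\]
The function $x_1^{m-1}\tau^{-k}$ is a unit at $y$, because its $m$-th power $z_1^{m-1}\tau^{-mk}$ is a unit at $p$. Hence $|s'|$ is bounded near $y$. As $\pi$ is open, $\rho$ is bounded near $p$. So $s'$ is bounded everywhere, and the claim follows from Riemann's extension theorem.

Finally, restrict $s'$ to a smooth curve which dominates $C$ and on which $s'$ is not identically zero. There $A$ is semistable of positive degree, while $\pi^*\Omega_c(D)$ has nef dual. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:big}]
Let $S$ and $S'$ be sheaves on $W$ with filtrations whose quotients are torsion free and have elementary double duals. Suppose that the slopes for $S$ are all positive and those for $S'$ are all at most $0$. Then
\begin{equation}\label{eq:van}
\Hom(S,S'\otimes w^*\Omega^1_X)=0 .
\end{equation}
Indeed, a non-zero map induces one between some pair of graded pieces. This extends to their double duals $A$ and $A'$, and gives a non-zero map $A\otimes A'^*\to w^*\Omega^1_X$, contrary to Lemma~\ref{lem:key}.

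For $\sigma\in G$ put $h_\sigma=\sigma\circ h$. We have
\[
w'^*N=\bigotimes_{\sigma,i}h_\sigma^*P_i .
\]
The factors are nef, and their product is numerically trivial on the general fiber of $\pi$. So each factor is numerically trivial there, and its class lies in $\mathbb{Q}F$. By Proposition~\ref{prop:flag}(c), the bundles $h_\sigma^*Q_i$ are vertical. Filter them as in Lemma~\ref{lem:filt}. We show by induction on $i$ that none of their slopes is positive.

Let $i=0$, and let $S\subset w^*V$ be the step of the filtration formed by the pieces of positive slope. By \eqref{eq:van}, the map $S\to(w^*V/S)\otimes w^*\Omega^1_X$ induced by $\theta$ is zero. So $S$ is invariant. If $S\neq0$, it has positive degree on a general complete intersection curve of $W$, which is impossible as $V$ is H-nflat.

Let $i>0$. The map $h_\sigma^*Q_i\to h_\sigma^*Q_{i-1}\otimes w^*\Omega^1_X$ is injective, because it is injective on the fiber at a point above $x_0$. By \eqref{eq:van} and the inductive hypothesis, it kills the step of the filtration formed by the pieces of positive slope. So that step is zero.

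It follows that $h_\sigma^*P_i\equiv aF$ with $a\leq0$. This class is nef, so it is zero. Hence $w'^*N\equiv0$. But $w'(W)$ is irreducible, contains $x_0$ and maps onto $c(C)$. It therefore contains an irreducible curve through $x_0$ which is not contracted by $f$, and $N$ has positive degree on this curve. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We may assume $n\geq2$ for the first assertion. Let $E$ be a curve semistable Higgs bundle and apply the above to $V=\mathcal{E}nd\,E$.

We first check that $d\leq\ess(X)$. Suppose $d>0$, and let $L\subset\Omega^d_X$ be the saturated invertible subsheaf which agrees generically with $f^*K_Z$. Since $f$ is equidimensional, the strict transform in $X'$ of a prime divisor of $X$ dominates either $Z$ or a divisor of $Z$. Suppose it occurs in $f^*D_j$, with multiplicity $m'\geq m_j$. The pull-back of a local generator of $K_Z$ then vanishes along it to order $m'-1\geq m'(1-1/m_j)$. Hence, for sufficiently divisible $k$, sections of $k(K_Z+D)$ pull back to regular sections of $L^{k}$. By Proposition~\ref{prop:big} we get $\kappa(X,L)=d$.

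Now let $\ess(X)\leq1$, so that $d\leq1$. On a resolution of $X'$, the class of $N$ is zero if $d=0$, and is a multiple of the fiber if $d=1$. In both cases $N^2=0$. Let $H$ be ample on $X$. Apply (F3) to $V\otimes N$, which is nef by \eqref{eq:nef}, and to the pull-back of $H$. We get $c_2(V)\cdot H^{n-2}=0$. By (F2), $\Delta(E)=c_2(V)=0$.

If $X$ is special, then $d=0$ and $N\equiv0$. So $\mathcal{E}nd\,E$ is nef, which means that the vector bundle $E$ is semistable on every curve.
\end{proof}

\subsection{Products of curves}
The notation of this subsection is independent of the preceding ones.

\begin{theo}\label{thm:prod}
Let $C_1$ and $C_2$ be smooth projective curves of genus at least $2$. There is a curve semistable Higgs bundle $(E,\theta)$ on $C_1\times C_2$ with $\Delta(E)>0$.
\end{theo}

Fix an elliptic curve $B$, with quotient map $B\to B/\{\pm1\}=\mathbb{P}^1$. For $i=1,2$ choose a finite map $\varphi_i:C_i\to\mathbb{P}^1$ unramified over the four branch points, and put $\widetilde C_i=C_i\times_{\mathbb{P}^1}B$. Then $q_i:\widetilde C_i\to C_i$ is a smooth connected double cover. Let $\iota_i$ be its involution and $R_i$ its ramification divisor. The projection $v_i:\widetilde C_i\to B$ satisfies
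\[
v_i\circ\iota_i=-v_i,\qquad R_i=v_i^*B[2].
\]
We use the same letters $\iota_i$ and $R_i$ on $\widetilde C_1\times\widetilde C_2$.

Let $\mathcal{P}$ be the line bundle on $B\times B$ given by the diagonal minus the two axes. Then $\mathcal{P}^2=-2$, and its class changes sign under inversion in either factor. Adding the two axes to $\pm\mathcal{P}$ gives the classes of the diagonal and the antidiagonal, which are nef. So $M=(v_1\times v_2)^*\mathcal{P}$ satisfies
\begin{equation}\label{eq:M}
M^2<0,\qquad \iota_1^*M\equiv\iota_2^*M\equiv-M,\qquad \tfrac14(R_1+R_2)\pm M\ \text{ is nef}.
\end{equation}
Also $M$ has degree $0$ on the fibers of both projections.

Since $K_{C_i}$ is ample, for large $l$ there is a section $s_i$ of $q_i^*K_{C_i}^{l}$ with simple zeros and $\iota_i^*s_i=-s_i$. To get one, multiply the canonical section of $\mathcal{O}(R_i)=q_i^*\varphi_i^*\mathcal{O}(2)$ by the pull-back of a general section of $K_{C_i}^l\otimes\varphi_i^*\mathcal{O}(-2)$. The equation $\lambda_i^l=s_i$ defines a smooth connected cyclic cover $\Sigma_i\to\widetilde C_i$. The direct image of $\mathcal{O}_{\Sigma_i}$ is $W_i=\bigoplus_{j=0}^{l-1}q_i^*K_{C_i}^{-j}$, and multiplication by $\lambda_i$ gives
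\[
\psi_i:W_i\to W_i\otimes q_i^*K_{C_i}.
\]
As $s_i$ is anti-invariant, $\lambda_i$ generates the function field of $\Sigma_i$ even over that of $C_i$. So $(W_i,\psi_i)$ has no invariant subbundles other than $0$ and itself, and the same is true of $q_{i*}(L\otimes W_i)$ for every line bundle $L$. These Higgs bundles are therefore stable.

We also regard $\lambda_i$ as a non-zero holomorphic $1$-form on $\Sigma_i$. Choose $t\in\mathbb{C}$ outside the countable field generated by the periods of $\lambda_1$ and $\lambda_2$ and the $2l$-th roots of unity. With $q=q_1\times q_2$, put
\[
U=M\otimes(W_1\boxtimes W_2),\qquad E=q_*U,\qquad \theta=q_*(\psi_1+t\psi_2).
\]
The two components of $\theta$ commute, so $(E,\theta)$ is a Higgs bundle on $C_1\times C_2$.

We need a filtration of $q^*E$. Let $p$ be a double cover of smooth varieties, with involution $\iota$ and ramification divisor $R$. For a bundle $A$ on its source there are functorial exact sequences
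\begin{equation}\label{eq:double}
0\to\iota^*A(-R)\to p^*p_*A\to A\to0,\qquad 0\to A(-R)\to p^*p_*A\to\iota^*A\to0 .
\end{equation}
Away from $R$, both come from the splitting $p^*p_*A=A\oplus\iota^*A$. For $a,b\in\{0,1\}$ put
\[
U_{ab}=(\iota_1^a\iota_2^b)^*U,\qquad T_a=(1\times q_2)^*(1\times q_2)_*U_{a0}.
\]
For every $a$ and $b$ we get exact sequences, compatible with the Higgs fields,
\begin{equation}\label{eq:filt}
0\to T_a(-R_1)\to q^*E\to T_{1-a}\to0,\qquad 0\to U_{ab}(-R_2)\to T_a\to U_{a,1-b}\to0 .
\end{equation}
The same holds with the roles of the two factors exchanged.

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
We begin with the discriminant. By \eqref{eq:M} and \eqref{eq:filt},
\[
\ch(q^*E)=\ch(W_1\boxtimes W_2)\cdot\bigl(e^{M}+e^{-M-R_1}+e^{-M-R_2}+e^{M-R_1-R_2}\bigr).
\]
The quantity $\Delta/\rk^2$ is additive under tensor products and vanishes for pull-backs from curves. For a sum of four line bundles with classes $\xi_j$ and mean $\bar\xi$, it equals $-\frac14\sum(\xi_j-\bar\xi)^2$. In our case the classes $\xi_j-\bar\xi$ are $M\pm\frac12(R_1+R_2)$ and $-M\pm\frac12(R_1-R_2)$. Since $R_i^2=0$, we obtain
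\[
\Delta(q^*E)/\rk(E)^2=-M^2>0 .
\]

Now let $\gamma:\Gamma\to C_1\times C_2$ be a non-constant morphism from a smooth projective curve. We must show that $\gamma^*(E,\theta)$ is semistable.

Suppose first that the image is a fiber, say $\{x\}\times C_2$. The component $\psi_1$ restricts to zero there. Apply \eqref{eq:double} to $q_1\times1$, and restrict to $\{\tilde x\}\times C_2$ for a point $\tilde x$ above $x$. This shows that $E|_{\{x\}\times C_2}$ is an iterated extension of Higgs bundles $q_{2*}(L\otimes W_2,t\psi_2)$ with $\deg L=0$. These are stable of the same slope. So the restriction is semistable, and by (F1) so is its pull-back to $\Gamma$.

Suppose next that $\Gamma$ dominates both factors. It is enough to prove semistability after a finite cover, so we may assume that $\gamma$ lifts to $\Sigma_1\times\Sigma_2$. We pull everything back to $\Gamma$ by this lift and put
\[
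\rho_i=R_i\cdot\Gamma,\qquad m=M\cdot\Gamma,\qquad \mu=\mu\bigl((W_1\boxtimes W_2)|_\Gamma\bigr).
\]
We treat the case $\rho_1\leq\rho_2$. In the other case one exchanges the roles of the factors in \eqref{eq:filt}. By \eqref{eq:M},
\begin{equation}\label{eq:m}
|m|\leq\tfrac14(\rho_1+\rho_2)\leq\tfrac12\rho_2 .
\end{equation}
By (F1), the Higgs bundle $U_{ab}|_\Gamma$ is semistable of slope $\mu+(-1)^{a+b}m$. By \eqref{eq:filt}, $\gamma^*E$ has slope $\mu-\frac12(\rho_1+\rho_2)$.

At the generic point of $\Gamma$ we have $\gamma^*E=\bigoplus U_{ab}$. The eigenvalues of the Higgs field on $U_{ab}$ are the $1$-forms
\[
\zeta_1\lambda_1+t\zeta_2\lambda_2,\qquad \zeta_1^l=(-1)^a,\quad\zeta_2^l=(-1)^b .
\]
Different pairs $(\zeta_1,\zeta_2)$ give different forms on $\Gamma$. Indeed, suppose $(\zeta_1-\zeta_1')\lambda_1+t(\zeta_2-\zeta_2')\lambda_2=0$. Integrate over a cycle of $\Gamma$ on which $\lambda_2$ has non-zero period. The choice of $t$ forces $\zeta_2=\zeta_2'$, and then $\zeta_1=\zeta_1'$.

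Consequently an invariant subbundle $S\subset\gamma^*E$ is generically the direct sum of its intersections with the $U_{ab}$. Let $k_{ab}$ be their ranks, and put
\[
k=\sum k_{ab},\qquad \delta=k_{00}-k_{01}-k_{10}+k_{11}.
\]
In the first sequence of \eqref{eq:filt}, choose $a$ so that $k_{a0}+k_{a1}\geq k/2$. In the second, choose $b$ separately for $T_0$ and $T_1$ so that $k_{ab}\geq k_{a,1-b}$. This gives a filtration of $\gamma^*E$ with four steps. The graded pieces of the induced filtration of $S$ are invariant subsheaves, of ranks $k_{ab}$, of the corresponding twists of $U_{ab}|_\Gamma$. Therefore
\begin{align*}
\deg S&\leq k\mu+\delta m-\tfrac12k\rho_1-\rho_2\bigl(\max(k_{00},k_{01})+\max(k_{10},k_{11})\bigr)\\
&=k\,\mu(\gamma^*E)+\delta m-\tfrac12\rho_2\bigl(|k_{00}-k_{01}|+|k_{10}-k_{11}|\bigr)\\
&\leq k\,\mu(\gamma^*E)+|\delta|\bigl(|m|-\tfrac12\rho_2\bigr).
\end{align*}
By \eqref{eq:m} the last term is at most $0$. Hence $\gamma^*(E,\theta)$ is semistable.
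\end{proof}

\subsection{The Higgs fundamental group scheme of a product}
\begin{coro}\label{coro:prod}
The homomorphism \eqref{eq:prod} is not an isomorphism if both $X$ and $Y$ map onto curves of genus at least $2$. It is an isomorphism if $X$ or $Y$ is special. In particular, for two curves it is an isomorphism exactly when one of them has genus at most $1$.
\end{coro}

\begin{proof}
Let $X$ and $Y$ map onto curves $C_1$ and $C_2$ of genus at least $2$. Let $V$ be the pull-back to $X\times Y$ of $\mathcal{E}nd\,E$, with $E$ as in Theorem~\ref{thm:prod}. It is H-nflat. An irreducible representation of a product of affine group schemes over $\mathbb{C}$ is an external tensor product. So if \eqref{eq:prod} were an isomorphism, $V$ would be an iterated extension of bundles $V_1\boxtimes V_2$ with $V_1$ and $V_2$ H-nflat. Choose smooth projective curves $\Gamma_1\to X$ and $\Gamma_2\to Y$ which dominate $C_1$ and $C_2$. Since $V_i$ has degree $0$ on $\Gamma_i$, the class $c_2(V)$ would vanish on $\Gamma_1\times\Gamma_2$. But there it is a positive multiple of $\Delta(E)$.

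Now let $X$ be special and $Y$ arbitrary. Consider
\[
\pi_1^H(X)\longrightarrow\pi_1^H(X\times Y)\longrightarrow\pi_1^H(Y).
\]
The first map has a retraction and the second has a section, so it suffices to prove exactness in the middle. Every H-nflat bundle on $X$ is a restriction of one on $X\times Y$. By the criterion of \cite[Theorem A.1]{EHS}, it remains to prove the following. For every H-nflat $V$ on $X\times Y$, there are an H-nflat $V_0$ on $Y$ and a Higgs subbundle $pr_Y^*V_0\subset V$ whose restriction to each $X\times\{y\}$ is the maximal trivial subobject.

Let $V_{0,y}$ be the space of sections of $V|_{X\times\{y\}}$ killed by its Higgs field. Let $C\to Y$ be a morphism from a smooth projective curve. We have $\ess(X\times C)\leq1$. By Theorem~\ref{thm:core} and (F2), the pull-back of $V$ to $X\times C$ corresponds to a representation of $\pi_1(X)\times\pi_1(C)$. Its $\pi_1(X)$-invariants define a Higgs subbundle. This subbundle is the pull-back of a semistable Higgs bundle of degree $0$ on $C$, whose fibers are the spaces $V_{0,y}$.

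It follows that $\dim V_{0,y}$ is independent of $y$. By base change, these spaces form a vector bundle $V_0$ on $Y$, and $pr_Y^*V_0$ is a subbundle of $V$. It is invariant, since every tangent vector of $X\times Y$ comes from some $X\times C$. Its Higgs field has no component along $X$, and so is pulled back from $Y$. By the preceding paragraph, $V_0$ is H-nflat.

Finally, a curve is special exactly when its genus is at most $1$.
\end{proof}

\begin{rem}
In \cite{BBG}, H-nflat bundles are introduced through Higgs Grassmannians and then identified with the bundles considered here. As Huang points out \cite[Section 1]{Hu}, the Grassmannians only detect quotients which are invariant before composing with $d\gamma$, so that condition is a priori weaker than ours. The bundle $\mathcal{E}nd\,E$ satisfies both. Hence \eqref{eq:prod} fails to be an isomorphism for $C_1\times C_2$ with either definition.
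\end{rem}

\end{document}
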